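# Critical Coupling for the Random Transverse-Field Ising Model on the Bethe Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ising ferromagnet in a random transverse field, on a tree with branching number $K$, is a standard model of the superconductor–insulator transition. Suppose the fields are uniform on $[0,1]$. The cavity theory of Feigel'man, Ioffe, and Mézard, which was expected to become exact for large $K$, places the ground-state transition at a coupling $J_c$ with $KJ_c\log K\to 1/e$.

We establish the following.

1. The limit $\gamma_*=\lim_{K\to\infty}KJ_c\log K$ exists. It is given by a formula in terms of volumes of polytopes attached to finite trees.
2. It satisfies $e^{-2}\le\gamma_*<1/3$. Thus the predicted order of magnitude is correct, but the predicted constant is not.

The proofs turn the strong-disorder renormalization rules into inequalities that are sharp enough to identify the constant.

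# Part I. Results and Preliminaries

## 1. Introduction

### 1.1. Background

Ma and Lee [ML] proposed describing strongly disordered superconductors by quantum spins in a random field. Ioffe and Mézard [IM], and then Feigel'man, Ioffe, and Mézard [FIM], studied the Ising form of this model,
$$H=-J\sum_{u\sim v}Z_uZ_v-\sum_v h_vX_v,$$
on a tree with branching number $K$. Here $X_v,Z_v$ are Pauli matrices, and the $h_v$ are independent and uniform on $[0,1]$.

Since $\mathbb E[h_v^{-1}]=\infty$, ordinary mean-field theory predicts an ordered ground state for every $J>0$. The works [IM, FIM] instead used a cavity approximation, which reduces the problem to a directed polymer on the tree [DS]. They found a transition at $J_c=g_c/K$, where
$$g_c\,e^{1/(eg_c)}=K,\qquad\text{or equivalently}\qquad KJ_c\log(1/J_c)=e^{-1}.\tag{1.1}$$
This formula is exact for the chain, $K=1$ [P]. It was argued in [IM, FIM] that the approximation also becomes exact as $K\to\infty$, the neglected terms being small in $1/K$.

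There is a parallel with the Anderson model on the tree, whose critical hopping also has order $(K\log K)^{-1}$. There the constant was predicted in [AAT] and confirmed by Bapst [B], using the criterion of Aizenman and Warzel [AW]. For the interacting model above, we know of no earlier proof even of the order of magnitude of $J_c$. In this paper we determine its asymptotics.

### 1.2. Results and Proof Ideas

We show that $KJ_c\log K$ converges to a constant $\gamma_*<1/3$, so that (1.1) fails at leading order. Precise statements are in Section 2, and the discussion here is informal. Set $L=\log(1/J)$ and $\gamma=KJL$.

**1.2.1. Side branches.** The cavity approximation gives a path the weight $\prod_v J/h_v$. For $s=1-\lambda/L$ we have
$$K\,\mathbb E\big[(J/h_v)^s\big]=\gamma e^{\lambda}/\lambda,\tag{1.2}$$
and minimizing over $\lambda$ yields (1.1). Now suppose a vertex with a small field has a child $u$ off the path with $h_u<J$. The two spins flip together, which slows the vertex down by the factor $J/h_u$. Such a child exists with probability only about $\gamma/L$. However, $K\,\mathbb E[(J/h_u)^s;\,h_u<J]=\gamma/\lambda$ has order one. So one must count subtrees instead of paths.

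Not every subtree contributes. The relevant ones are those that the rules of Ma, Dasgupta, and Hu [MDH] and Fisher [F] reduce to a single bond without decimating a branch point or a leaf. We call them *links*.

**1.2.2. The ordered phase.** We compute the coupling across a link by degenerate perturbation theory. For $\gamma>\gamma_*$, links are numerous enough that the spins they align percolate.

**1.2.3. The disordered phase.** This is the main part of the paper. Decimation of a spin is justified by a correlation inequality (Lemma 4.4). Merging of spins is justified by a second moment estimate for domain walls in imaginary time (Section 6). A sum over weighted spanning trees decreases under both operations, and this bounds the susceptibility by a sum over subtrees (Section 8). Steps with no separation of scales lose constant factors, but they are too rare to affect an exponential rate. A fractional moment estimate, in the spirit of [AM], concludes the proof.

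### 1.3. Notation

Given $\gamma>0$ and large $K$, we let $J\in(0,e^{-1})$ solve $KJL=\gamma$, where $L=\log(1/J)$. Then $L/\log K\to1$. We write $h_v=J^{t_v}$. In a rooted tree $D$, the root is $0$, the path from $0$ to $b$ is $[0,b]$, and $D_v$ consists of $v$ and its descendants.

The letter $C$ denotes absolute constants. The letters $C'$ and $c'$, and the constants in $O(\cdot)$, may depend on fixed parameters, but never on $K$ or on the size of a tree.

## 2. Results

### 2.1. The Model

Let $\mathbb T_N$ be the rooted $K$-ary tree of depth $N$, and set
$$H_N=-J\sum_{u\sim v}Z_uZ_v-\sum_vh_vX_v,\qquad H_N^+=H_N-KJ\sum_{|v|=N}Z_v .$$
Let $m_N$ be the expectation of $Z_0$ in the ground state of $H_N^+$. By the Griffiths inequalities, $m_N$ decreases in $N$ and increases in $J$. We define
$$m=\lim_{N\to\infty}m_N,\qquad J_c(K)=\sup\{J\ge0: m=0\text{ almost surely}\}.$$

### 2.2. Decimation and the Main Result

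**Definition 2.1.** A *valued tree* is a finite tree in which each vertex $v$ has a value $t_v\in(0,\infty]$ and each edge has value $1$. *Decimation* repeatedly selects the vertex or edge of smallest value and acts as follows.

1. An edge of value $y$, whose endpoints have values $t_1,t_2$, is *contracted* to a vertex of value $t_1+t_2-y$.
2. A vertex of degree two and value $t$, whose edges have values $y_1,y_2$, is *removed*. Its edges are replaced by one edge of value $y_1+y_2-t$.
3. At a vertex of any other degree, decimation is *blocked*.

Ties between original edges may be broken arbitrarily. Other ties occur only on a null set, which we ignore. An original vertex is *active* until a vertex containing it is removed.

**Definition 2.2.** Take a valued tree on $\{1,\dots,n\}$ and attach two further ordered leaves of value $\infty$, called *terminals*. The result is a *link* of size $n$ if decimation reduces it to a single edge between the terminals, without ever contracting an edge at a terminal. The value $y=n+1-\sum_vt_v\ge1$ of this edge is the *length* of the link. Set
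$$v_n=\frac1{n!}\sum_{\mathcal T}\operatorname{Vol}\big\{t\in(0,\infty)^n:(\mathcal T,t)\text{ is a link}\big\},\qquad \gamma_*=\inf_{n\ge1}v_n^{-1/(n+1)},$$
where $\mathcal T$ ranges over the $n^n$ labelled trees with two attached terminals.

Each set in this sum is a finite union of polytopes.

**Theorem 2.3.** *We have*
$$\lim_{K\to\infty}K\log K\cdot J_c(K)=\gamma_*,\qquad\text{and}\qquad e^{-2}\le\gamma_*<\tfrac13<e^{-1}.$$

### 2.3. Relation to Previous Work

The approximation behind (1.1) was developed further by Dimitrova and Mézard [DM], and its critical behavior was studied in [C+]. The same polymer was obtained from a lowest-order expansion by Yu and Müller [YM]. Monthus and Garel [MG] obtained it from a boundary renormalization, in the regime where only sites are decimated. Theorem 2.3 shows that bond decimations contribute at the same order. That subtrees can lower a path threshold of $1/e$ is also known in Aldous's mean-field distance model [Al].

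On the rigorous side, the works [CKP, AKN, Kl] introduced percolation methods for the random model on $\mathbb Z^d$ and proved that a disordered phase exists. Sharpness of the transition for constant fields was proved in [BG]. These results do not locate the transition.

We do not know a closed form for $\gamma_*$. We also do not treat the $XY$ model of [FIM] or the behavior near $J_c$.

## 3. Proof Outline

### 3.1. Three Propositions

The first proposition is proved in Section 4.2, the second in Section 5.2, and the third in Section 9.3.

**Proposition 3.1.** *We have $e^{-2}\le\gamma_*<1/3$.*

**Proposition 3.2.** *If $\gamma>\gamma_*$, then $\mathbb P[m>0]>0$ for all large $K$.*

Let $E_N$ be the ground-state energy of $H_N$. Define the susceptibility $\chi_N(u,v)=\int_{\mathbb R}\langle Z_ue^{-|\tau|(H_N-E_N)}Z_v\rangle\,d\tau$, the expectation being taken in the ground state.

**Proposition 3.3.** *If $\gamma<\gamma_*$, then there is $\lambda>0$ such that, for all large $K$ and all $N$, with $s=1-\lambda/L$,*
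$$\sum_{|b|=N}\mathbb E\big[(J\chi_N(0,b))^s\big]\le C'e^{-c'N}.$$

### 3.2. Conclusion

*Proof of Theorem 2.3.* The Simon–Lieb inequality, recalled in Section 4.3, gives $m_N\le K\sum_{|b|=N}J\chi_N(0,b)$. Hence, for $\gamma<\gamma_*$ and large $K$, Proposition 3.3 gives $\mathbb E[m_N^s]\to0$, so $m=0$ almost surely. Together with Proposition 3.2, monotonicity in $J$, and $L\sim\log K$, this yields the limit. The bounds on $\gamma_*$ are Proposition 3.1. ∎

## 4. Miscellaneous Preliminaries

### 4.1. Properties of Decimation

Each step creates an object whose value is at least those of the two neighbors it replaces. The *backbone* of a link is the path between its terminals.

**Lemma 4.1.**

1. *Identify a terminal of one link with a terminal of another, and give this vertex a value in $(0,1)$. The result is a link.*
2. *If deleting an edge of a link separates a set $P$ of vertices from the backbone, then $\sum_{v\in P}(t_v-1)>0$.*

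*Proof.* The new vertex in the first part is removed before any contraction. This replaces two terminal edges by one of larger value. Terminal edges are never selected, so all other steps are unchanged.

For the second part, let the *gain* of a set of original vertices and edges be the sum of its $t_v$ minus its number of edges. A current vertex of value $t$ represents a connected set of gain $t$, and a current edge of value $y$ represents one of gain $-y$. Deleting an original edge $e$ splits the object containing it into two sides. We claim the following.

- In a vertex, both sides have gain in $(1,t)$.
- In an edge whose two ends are separated by $e$, both sides have gain in $[1-y,0]$.
- In any other edge, the side away from the ends has gain in $(1,y)$.

Since the two gains have a known sum, in the first case it suffices to check the lower bounds, and in the second the upper bounds. Consider a contraction. If $e$ lies in the first endpoint, one side gains $t_2-y>0$, and likewise for the second. If $e$ separates the ends of the contracted edge, the sides have gains at least $t_i+1-y>1$. Otherwise the far side is unchanged and the other has gain above $t+1-y>1$.

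Now consider a removal. If $e$ separates the ends of the first edge, one side gains $t-y_2<0$, and likewise for the second. If $e$ lies in the removed vertex and separates the two edges, the sides have gains below $t-y_i<0$. In the other cases the far side is unchanged. The claim follows by induction, and its last case is the lemma. ∎

We give a set of valued trees, with $k$ edges and $n$ labelled vertices other than terminals, the *weight* $\gamma^k/n!$ times its Lebesgue measure. Thus links of size $n$ have weight $\gamma^{n+1}v_n$. Weights multiply under gluing whenever the pieces can be recovered from the result.

Fix $\Theta\ge1$. A *$\Theta$-link* is a link of length greater than $\Theta$, all of whose steps have value at most $\Theta$. A *$\Theta$-node* is a valued tree that steps of value at most $\Theta$ reduce to one vertex of value $t>\Theta$, together with an ordered pair of marked active vertices, which may coincide. Define
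$$\mathfrak n(\gamma,\lambda)=\int_{\Theta\text{-nodes}}e^{-\lambda t},\qquad \mathfrak l(\gamma,\lambda)=\int_{\Theta\text{-links}}e^{\lambda y},$$
where both integrals are with respect to the weight.

**Lemma 4.2.** *If $\inf_{\lambda>0}\mathfrak n(\gamma,\lambda)\,\mathfrak l(\gamma,\lambda)>1$ for some $\Theta\ge1$, then $\gamma>\gamma_*$.*

*Proof.* To a pair consisting of a $\Theta$-node and a $\Theta$-link, assign the increment $t-y$. Increments of both signs occur. Their Laplace transform is $\mathfrak n\mathfrak l$, which is infinite for $\lambda\le0$. By monotone convergence and compactness, we may restrict to pairs with bounded sizes and values so that the transform still has minimum $\rho>1$. Tilting at the minimizer gives a centered bounded law. By Kolmogorov's inequality, the sequences of $k$ pairs whose partial sums stay in $[-k^{2/3},k^{2/3}]$ have weight at least $\rho^ke^{-O(k^{2/3})}$.

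Join such a sequence in a row at the marked vertices. At each end add a path of $\lceil10k^{2/3}\rceil$ vertices with values below $1/2$, followed by a terminal. Steps of value at most $\Theta$ turn this tree into a path whose end edges have value at least $5k^{2/3}$. Every later vertex has degree two and value at most $2k^{2/3}+O(1)$. So the end edges are never contracted, and we have a link of size $O(k)$. For large $k$ it follows that $\gamma^{n+1}v_n>1$ for some $n$. ∎

A rooted valued tree is *$\Theta$-admissible* if decimation continues, unblocked, until all values exceed $\Theta$, and the root is then active.

**Lemma 4.3.** *For every $\gamma_1<\gamma_*$ there are $\Theta\ge1$ and $\lambda>0$ such that*
$$\sum_{n\ge1}\frac{\gamma_1^{n-1}}{(n-1)!}\sum_{\mathcal T}\int_{\Theta\text{-admissible}}e^{-\lambda(\sum_vt_v-n+1)}\,dt<\infty,$$
*where $\mathcal T$ ranges over the trees on $\{1,\dots,n\}$ rooted at $1$.*

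*Proof.* Fix $\gamma_2\in(\gamma_1,\gamma_*)$. Choose $\Theta$ with $2(\gamma_1/\gamma_2)^{\Theta-1}\le\log(\gamma_2/\gamma_1)$. By Lemma 4.2, there is $\lambda>0$ with $\mathfrak n(\gamma_2,\lambda)\mathfrak l(\gamma_2,\lambda)\le2$. A $\Theta$-link has more than $\Theta$ edges, so $\mathfrak l_1:=\mathfrak l(\gamma_1,\lambda)\le(\gamma_1/\gamma_2)^\Theta\,\mathfrak l(\gamma_2,\lambda)$.

An admissible tree is a tree of $\Theta$-nodes joined by $\Theta$-links. Let $G_k$ be the contribution of those with at most $k$ generations of nodes, so $G_0=0$. The structures attached to a root node with $n$ vertices contribute at most $\exp(n\mathfrak l_1G_k)$. Hence $\mathfrak l_1G_k\le\log(\gamma_2/\gamma_1)$ implies $G_{k+1}\le(\gamma_2/\gamma_1)\mathfrak n(\gamma_2,\lambda)$. This in turn gives $\mathfrak l_1G_{k+1}\le\log(\gamma_2/\gamma_1)$, so $G_k$ is bounded. ∎

### 4.2. Proof of Proposition 3.1

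A link has $\sum_vt_v\le n$, so $v_n\le(n^n/n!)^2\le e^{2n}$. This gives $\gamma_*\ge e^{-2}$.

For the upper bound take $\Theta=1$ and $\gamma=1/3$. Every tree with all $t_v>1$ is a $1$-node, for any marks. Every path of one or more vertices with all $t_v<1$ is a $1$-link. Put $z=\gamma/\lambda$, $\Upsilon=\sum_{n\ge1}n^{n-1}z^n/n!$, and $q=\gamma(e^\lambda-1)/\lambda$. Since $\sum_{n\ge1}n^nz^n/n!=\Upsilon/(1-\Upsilon)$, we obtain
$$\mathfrak n\,\mathfrak l\ge\frac{\Upsilon}{1-\Upsilon}\cdot\frac q{1-q}=1+\frac{\Upsilon+q-1}{(1-\Upsilon)(1-q)},$$
unless one of the two series diverges, in which case $\mathfrak n\mathfrak l=\infty$. Keeping three terms of $\Upsilon$ gives
$$\Upsilon+q\ge\frac{e^\lambda}{3\lambda}+\frac1{9\lambda^2}+\frac1{18\lambda^3}.$$
Minimize each term separately on $(0,1.2]$, $[1.2,1.35]$, $[1.35,1.6]$, and $[1.6,\infty)$. The resulting lower bounds are $1.015$, $1.005$, $1.009$, and $1.031$. Lemma 4.2 then gives $\gamma_*<1/3$. ∎

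### 4.3. Space-Time Systems

A *system* on a finite set $V$ consists of fields $h_x>0$ and *kernels* $w_{xy}=w_{yx}$. These are finite even measures on $\mathbb R$, and $x=y$ is allowed. The *moment* of a kernel is $\int|u|\,w(du)$. Totals over a family of kernels are taken over ordered pairs.

Take independent $\pm1$-valued processes $\sigma_x$ on $[-\beta,\beta]$, with uniform initial signs, flipping at rates $h_x$. Reweight them by
$$\exp\Big(\frac12\sum_{x,y}\iint\sigma_x(\tau)\sigma_y(\tau+u)\,d\tau\,w_{xy}(du)\Big).$$
Let $G(x,y;\tau)$ be the increasing limit of $\langle\sigma_x(0)\sigma_y(\tau)\rangle$ as $\beta\to\infty$, and let $\chi(x,y)=\int G(x,y;\tau)\,d\tau$. The ground state of $H_N$ corresponds to $w_{xy}=J\delta_0$ on edges.

Systems are limits of finite Ising ferromagnets [CKP, AKN, BG]. They therefore satisfy the Griffiths and FKG inequalities, and the continuum forms of the following two.

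- *Lebowitz* [Le]: $\langle\sigma_a\sigma_b;\sigma_x\sigma_y\rangle\le\langle\sigma_a\sigma_x\rangle\langle\sigma_y\sigma_b\rangle+\langle\sigma_a\sigma_y\rangle\langle\sigma_x\sigma_b\rangle$, where the semicolon denotes covariance.
- *Simon–Lieb* [Si, Li]: if $a\in S$ and $b\notin S$, then $\langle\sigma_a\sigma_b\rangle\le\sum_{x\in S,\,y\notin S}\langle\sigma_a\sigma_x\rangle_S\,w_{xy}\langle\sigma_y\sigma_b\rangle$. If $S$ separates $a$ from $b$, then $\langle\sigma_a\sigma_b\rangle\le\sum_{x\in S}\langle\sigma_a\sigma_x\rangle\langle\sigma_x\sigma_b\rangle$.

We also use the random-cluster representation [AKN]. Independently of $\sigma$, sample *Poisson cuts* at rate $h_x$ on each line $\{x\}\times\mathbb R$. For each ordered pair, sample *Poisson bridges* from $(x,\tau)$ to $(y,\tau+u)$ with intensity $d\tau\,w_{xy}(du)$. Add a cut at every flip of $\sigma$, and discard the bridges joining unequal spins. Given the resulting configuration $\omega$, its clusters carry independent uniform signs. The law of $\omega$ is the random-cluster measure with $q=2$. Its cuts are dominated by Poisson processes of rates $2h_x$.

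**Lemma 4.4.** *Below, $*$ denotes convolution in time combined with matrix multiplication.*

1. *Let $G_S$ be the correlation matrix of the system restricted to $S\subset V$, and assume it is integrable. On $V\setminus S$, the matrix $G$ is at most that of the system on $V\setminus S$ with kernels $w+w*G_S*w$.*
2. *If $w=w^0+w^1$ and $G^0$ corresponds to $w^0$, then $G\le\sum_{j\ge0}G^0*(w^1*G^0)^{*j}$.*
3. *If all kernels are multiples of $\delta_0$, then $\int|\tau|\,G(x,x;\tau)\,d\tau\le\frac12\sum_y\chi(x,y)^2$.*

*Proof.* For the first part it suffices to treat a finite Ising ferromagnet. Multiply the couplings between $S$ and its complement by $\rho\in[0,1]$, and add the couplings $(1-\rho^2)\,wG_Sw$ on the complement. For $a,b\notin S$,
$$\partial_\rho\langle\sigma_a\sigma_b\rangle=\sum_{x\notin S,\,v\in S}w_{xv}\langle\sigma_a\sigma_b;\sigma_x\sigma_v\rangle-\rho\sum_{x,y\notin S}(wG_Sw)_{xy}\langle\sigma_a\sigma_b;\sigma_x\sigma_y\rangle .$$
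Apply the switching lemma for random currents and condition on the cluster $\mathcal C$ of $x$, as in [Ai, AG]. This gives
$$\langle\sigma_a\sigma_b;\sigma_x\sigma_y\rangle=\sum_{\mathcal C}\Big(\pi_{ax}(\mathcal C)\langle\sigma_b\sigma_y\rangle_{\mathcal C^c}+\pi_{bx}(\mathcal C)\langle\sigma_a\sigma_y\rangle_{\mathcal C^c}\Big).$$
The weights $\pi\ge0$ do not depend on $y$, and a correlation in $\mathcal C^c$ is zero if one of its points lies in $\mathcal C$. The Simon–Lieb and Griffiths inequalities in $\mathcal C^c$ now give
$$\langle\sigma_a\sigma_b;\sigma_x\sigma_v\rangle\le\rho\sum_{y\notin S}(G_Sw)_{vy}\langle\sigma_a\sigma_b;\sigma_x\sigma_y\rangle .$$
So the derivative is nonpositive, and comparing $\rho=1$ with $\rho=0$ proves the first part.

For the kernels $w^0+\rho w^1$, the Lebowitz inequality gives $\partial_\rho G\le G*w^1*G$. Integrating yields the second part. For the third, a time slice is a separating set, so $G(x,x;\tau+\tau')\le\sum_yG(x,y;\tau)G(y,x;\tau')$. Integrate over $\tau,\tau'>0$. ∎

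# Part II. The Ordered Phase

## 5. Percolation of Links

### 5.1. The Coupling Across a Link

A link is *$\delta$-generic* if, at each step, the smallest value is less than every other by at least $\delta$, apart from ties between original edges. Consider the Ising Hamiltonian on a link, with coupling $J$ and fields $J^{t_v}$. Let $E_+$ and $E_-$ be its ground-state energies when the terminal spins are fixed to be equal and opposite, respectively.

**Lemma 5.1.** *If a link of size $n$ and length $y$ is $\delta$-generic with $\delta L\ge Cn^3$, then $E_--E_+\ge J^y$.*

*Proof.* To each current object $g$ other than a terminal, associate an involution $O_g$. Two of these anticommute if the objects are incident, and commute otherwise. There are at most $k=2n+1$ generators. Their ordered products $O_A$ form a basis of an algebra, in which the product $F$ of the backbone edges is central. Let $c_g$ be $J$ raised to the value of $g$, and let $c=\max_g c_g$.

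We claim that, at each stage, $E_\pm$ is the lowest eigenvalue in the sector $F=\pm1$ of an element
$$\text{const}-\sum_gc_gO_g+\sum_{A\ne\emptyset}r_AO_A,\qquad |r_A|\le\eta\,c\prod_{g\in A}\frac{c_g}c .\tag{5.1}$$
Initially this holds with $\eta=0$. We show that a step replaces $\eta$ by at most $2^{Ck^2}(\eta+e^{-\delta L})$. Tied edges are contracted in one step.

Let $\Gamma$ be the set of generators with $c_g=c$; these commute. Put $H_0=-c\sum_{g\in\Gamma}O_g$ and $P=\prod_{g\in\Gamma}(1+O_g)/2$. Let $\rho_g=1$ on $\Gamma$ and $\rho_g=2^{-5k}c/c_g\ge1$ elsewhere. The norm $\|\sum a_AO_A\|=\sum|a_A|\prod_{g\in A}\rho_g$ is submultiplicative. Write (5.1) as $\text{const}+H_0+V$, and put $V_0=-\sum_{g\notin\Gamma}c_gO_g$. Then $\|V_0\|\le k2^{-5k}c$ and $\|V-V_0\|\le2^k\eta c$.

On the circle of radius $c$ about the lowest eigenvalue of $H_0$, its resolvent has norm at most $2^k/c$. So on the ball $\|V\|\le4^{-k-1}c$, the corresponding Riesz projection $Q$ of $H_0+V$ is analytic, and $\|Q-P\|\le1/2$. Kato's intertwiner [Ka, §I.4.6]
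$$U=\big(QP+(1-Q)(1-P)\big)\big(1-(Q-P)^2\big)^{-1/2}$$
satisfies $U^{-1}QU=P$. Thus $\Phi(V)=PU^{-1}(H_0+V)UP$ is analytic, has norm at most $Ckc$, and carries the lowest eigenvalue in each sector.

The element $\Phi(V)$ is a combination of those $PO_A$, with $A\cap\Gamma=\emptyset$, for which $O_A$ commutes with $\Gamma$. These sets $A$ are exactly the unions of *groups*, where a group is the set of generators outside $\Gamma$ that make up one object after the step. The products over groups satisfy the relations of the new tree, and $F$ keeps its form. A group $A$ has new coefficient $c\prod_{g\in A}(c_g/c)\le e^{-\delta L}c$.

By the norm bound, the coefficient of $PO_A$ is at most $2^{Ck^2}c\prod_{g\in A}(c_g/c)$ in absolute value. If $A$ is a union of two or more groups, this is of the required size.

Now let $A$ be a single group. By Cauchy's estimate, replacing $V$ by $V_0$ causes a relative error $2^{Ck^2}\eta$. For $V_0$, the same bound shows that the coefficient, as an analytic function of the $c_g$, is divisible by $\prod_{g\in A}c_g$. Up to a relative error $2^{Ck^2}e^{-\delta L}$, it therefore equals its multilinear term.

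To find this term, set $c_g=0$ outside $A\cup\Gamma$. The adjacent generators of $\Gamma$ form the edges of a tree on $A$. In the Dyson expansion, each $O_g$ with $g\in A$ acts once, at a time $\tau_g$, and each edge of this tree carries energy $2c$ between the times of its endpoints. The multilinear term in the energy is thus $O_A$ times
$$-\prod_{g\in A}c_g\int_{\mathbb R^{|A|-1}}\exp\Big(-2c\sum_{g\sim g'}|\tau_g-\tau_{g'}|\Big)d\tau=-c\prod_{g\in A}\frac{c_g}c .$$
This proves the claim. After at most $n$ steps we have $\eta\le1/2$, and the only generator is $F$, with coefficient $J^y$. ∎

### 5.2. Proof of Proposition 3.2

Choose $n_0$ with $\rho=\gamma^{n_0+1}v_{n_0}>1$. Let $k=\lceil(\log L)^2\rceil$ and $n=k(n_0+1)-1$. Concatenate $k$ links of size $n_0$ as in Lemma 4.1. The resulting links have total weight $\rho^k$.

Under the normalized weight, the pieces are independent with bounded densities. Each object arising in the decimation consists of consecutive pieces and parts of at most two more. So genericity involves $O(k^4)$ nonconstant linear forms. All but a fraction $O(k^4L^{-1/2})$ of these links are therefore $L^{-1/2}$-generic. By the pigeonhole principle, there is a family $\mathcal F$ of generic ones, of weight at least $\rho^k/(3nL)$, with lengths in one interval $[y_0,y_0+1/L]$. Set $\beta=e(n+2)J^{-y_0}$.

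Declare the first $\lceil K/L\rceil$ children of each vertex *reserved*. A *junction* is the root or a reserved vertex, provided its field is at most $1/(4\beta)$. A *copy* from a junction $a$ to a descendant junction $b$ is a subtree that has $a$ and $b$ as terminals, belongs to $\mathcal F$, and otherwise consists of unreserved descendants of $a$.

The values $t_v$ of $n$ given vertices have joint density $L^nJ^{n+1-y}$. So the expected number of copies from a given junction is at least
$$\big(K(1-2/L)\big)^n\cdot\frac KL\cdot\frac{L^nJ^{n+1-y_0}}{4\beta}\cdot\frac{\rho^k}{3nL\gamma^{n+1}}\ \ge\ \frac{c'\rho^k}{n^2L^3}\longrightarrow\infty .$$

We next check that these copies mostly have distinct endpoints. Two copies from $a$ to $b$ have the same size and backbone. If they differ, the second has a branch outside the first. This branch has $j\le n_0$ vertices, and $\prod h_v<J^j$ on it by Lemma 4.1. Given the first copy, the expected number of such branches is $O(nK^jJ^jL^{j-1})=O(n/L)$. Hence the expected number of endpoints $b$ also tends to infinity.

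Consider the random-cluster measure on the time interval $[0,\beta]$ with free ends. It is dominated by the ground-state measure. Discard each junction whose dominating Poisson process of cuts is nonempty; each is kept independently with probability at least $e^{-1/2}$. On a copy between kept junctions, let $\mathcal Z_\pm$ be the partition functions for equal and opposite terminal spins. The ground state is a positive vector, so its squared overlap with the normalized constant vector is at least $2^{-n}$. By Lemma 5.1,
$$\mathcal Z_+/\mathcal Z_-\ge2^{-n}e^{\beta(E_--E_+)}\ge3 .$$
So the terminals are connected within the copy with probability at least $1/2$.

The unions of the copies from different junctions meet only in junctions. The random-cluster measure dominates the product of the free measures on these unions. If the root is a kept junction, then after averaging over the fields its cluster dominates a Galton–Watson process with mean greater than one. The cluster thus reaches every depth with positive probability, and $\mathbb E[m]>0$. ∎

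# Part III. The Disordered Phase

## 6. Susceptibility of a Block

### 6.1. Separable Systems

Consider a system on a set $S$, and call $z\in\mathbb R^S$ a *surface*. A bridge *crosses* $z$ if it joins some $(x,\tau)$ with $\tau<z_x$ to some $(y,\tau')$ with $\tau'>z_y$. Crossing bridges have total intensity
$$I(z)=\sum_{x,y}\int|z_y-z_x-u|\,w_{xy}(du).$$
Let $I(z,z')$ be the intensity of bridges crossing both $z$ and $z'$.

**Definition 6.1.** A *shape* is a bounded function $\nu\ge0$ on $\mathbb R^S$, invariant under time translation, whose integral over all coordinates but one equals $1$. Its *energy* is the mass per unit time of the translation-invariant positive measure
$$\mathcal M=\nu(z)\nu(z')\Big(e^{I(z,z')}\prod_{x\in S}\big(1+h_x^{-1}\delta(z_x-z'_x)\big)-1\Big)\,dz\,dz'.$$
The system is *$T$-separable* if its kernels are supported in $[-T,T]$ and it has a shape of energy at most $T$, supported on $\{\max_{x,y}|z_x-z_y|\le T\}$.

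A single spin without kernels is $h^{-1}$-separable. The absence of a constant in the first bound below is essential.

**Lemma 6.2.** *In a $T$-separable system, $\chi(x,y)\le T$ and $\int|\tau|\,G(x,y;\tau)\,d\tau\le CT^2$.*

*Proof.* Call $z$ *open* if each $(y,z_y)$ is a Poisson cut and no Poisson bridge crosses $z$. Count the open surfaces with $z_x$ in a given interval of length $\ell$, giving each the weight $\nu(z)e^{I(z)}/\prod_yh_y$. This count has mean $\ell$ and variance at most $T\ell$. For $\ell=2T$, an open surface thus exists with probability at least $1/2$. These events are independent for intervals more than $4T$ apart. No cluster of $\omega$ crosses an open surface, so $G(x,y;\tau)\le Ce^{-|\tau|/CT}$. This proves the second bound.

Let $\mathscr E_\tau$ be the event that some surface with $z_x=\tau$ would be open if $(x,\tau)$ were a cut. The analogous count has mean $1$. Its second moment is $h_x$ times the mass per unit time of $\mathcal M$ on $\{z_x=z'_x\}$. Hence $\mathbb P[\mathscr E_\tau]\ge1/(h_xT)$.

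We now use the decomposition of a path at its maximum, familiar from fluctuation theory [Fe, Ch. XII]. Let $f(\tau)=\int_0^\tau\sigma_x$ on $[0,\ell]$. Call a cut $(x,\tau)$ of $\omega$ *full* if no cluster meets the line $x$ both before and after $\tau$. Call $\tau$ a *point of increase* if $f<f(\tau)$ before $\tau$ and $f>f(\tau)$ after it.

At a full cut, reverse the signs of all clusters meeting the line $x$ after $\tau$. This preserves the law, and turns a point of increase into the unique maximum of $f$. So the expected number of full cuts that are points of increase is at most $1$. The Poisson processes are independent of $\sigma$, and a Poisson cut at $(x,\tau)$ is full on $\mathscr E_\tau$. Therefore
$$\int_0^\ell\mathbb P[\tau\text{ is a point of increase}]\,d\tau\le T .$$

Let $p(\tau)=\mathbb P[f>0\text{ on }(0,\tau]]$. By time reversal and the FKG inequality conditionally on $\sigma_x(\tau)=1$, the integrand is at least $2p(\tau)p(\ell-\tau)$. The Laplace transform of $p$ thus satisfies $2\hat p(\zeta)^2\le T/\zeta$.

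On the other hand, $\int_0^\ell p=\mathbb E[\max_{[0,\ell]}f]$. A stationary associated sequence with summable covariances satisfies the invariance principle [NW], so this is at least $(1-o(1))\sqrt{2\chi(x,x)\ell/\pi}$ as $\ell\to\infty$. It follows that $\liminf_{\zeta\to0}2\zeta\hat p(\zeta)^2\ge\chi(x,x)$, and so $\chi(x,x)\le T$. The bound for $\chi(x,y)$ follows since $\chi$ is positive semidefinite. ∎

### 6.2. Adding Kernels and Merging

**Lemma 6.3.**

1. *Add to a $T$-separable system kernels supported in $[-T,T]$, whose crossing intensity is at most $\mu$ on the support of the shape. The new system is $e^{3\mu}T$-separable, with the same shape.*
2. *Let $\Lambda\ge8$, $R>0$, and $B\ge1/R$. For $i=1,2$, let $S_i$ be $T_i$-separable with $T_i\ge\Lambda R$. Join $x\in S_1$ to $y\in S_2$ by a kernel supported in $[-R,R]$, with mass at most $B$ and moment $\mu$. The union is $e^{2\mu+50/\Lambda}BT_1T_2$-separable. Its shape is the product of the old shapes and a function of $z_y-z_x$ supported in $[-\Lambda R,\Lambda R]$.*

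*Proof.* Let $I^+$ denote the intensity of the new bridges crossing both surfaces. In the first part, $\mathcal M$ is replaced by at most $e^\mu(\mathcal M+I^+\nu(z)\nu(z')\,dz\,dz')$. A given bridge crosses the translates of $z'$ for a set of times of length at most $2T$. So the new energy is at most $e^\mu(1+2\mu)T$.

In the second part, use the function $f(\Delta)=\mathcal N^{-1}e^{-2B|\Delta|}\mathbf 1_{|\Delta|\le\Lambda/B}$, where $\mathcal N=(1-e^{-2\Lambda})/B$. Write $\Delta=z_y-z_x$, $u_1=z'_x-z_x$, $u_2=z'_y-z_y$, and $\Delta'=\Delta+u_2-u_1$. Let $\mathfrak m_i(du_i)$ be the marginal of the measure $\mathcal M$ of $S_i$ per unit time, so its mass is at most $T_i$. The new energy equals
$$\int f(\Delta)f(\Delta')\Big(e^{I^+}\big(\mathfrak m_1(du_1)+du_1\big)\big(\mathfrak m_2(du_2)+du_2\big)-du_1\,du_2\Big)d\Delta .$$

Bounding $I^+$ by the average of the two crossing intensities gives $I^+\le B|\Delta|+B|\Delta'|+2\mu$. By Cauchy–Schwarz in $\Delta$, the term with both $\mathfrak m_i$ is at most $e^{2\mu}T_1T_2/\mathcal N$. The two mixed terms total at most $5e^{2\mu}(T_1+T_2)$. The last term vanishes unless $|u_1|\le3\Lambda R$, so it is at most $30e^{2\mu}\Lambda R$. The sum is at most $e^{2\mu}(1+50/\Lambda)BT_1T_2$. Finally, the new shape has width at most $T_1+T_2+\Lambda R\le BT_1T_2$. ∎

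## 7. The Renormalization Scheme

Throughout Sections 7 and 8, $D$ is a rooted tree with $n$ vertices. It carries fields $h_v\le1$, the kernel $J\delta_0$ on each edge, and atomless kernels $w_{vv}$ with moments at most $\alpha_v$. Set $\alpha=\sum_v\alpha_v$. We fix $\Lambda\ge8$, put $C_1=4e^{61\Lambda}$, and fix $\varepsilon\le1/\Lambda$ so that $\theta=\sqrt\varepsilon$ satisfies $3\theta C_1^2\le1$.

### 7.1. Definition of the Scheme

At each stage we have a system on a set of *surviving* vertices, partitioned into *blocks*. Each kernel is split into an *absorbed* part, which is nonzero only within a block, and a *pending* part. Each block $S$ has a number $T_S$ and a shape, for which $S$ with its absorbed kernels is $T_S$-separable. Initially the blocks are the vertices, $T_v=1/h_v$, and all kernels are pending.

Let $B(x,y)$ be the mass of the pending kernel, extended additively to sets. The *load* of a block is $\ell(S)=\sum_{x\in S}\sum_yB(x,y)$, including the terms with $y\in S$.

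View $D$ as a union of segments. A *corridor* is a component of the complement of the surviving vertices. Its *contacts* are the surviving vertices that it touches.

The scheme runs in rounds, at scales $R=R_0,2R_0,4R_0,\dots$. Here $R_0\le1/\Lambda$ is chosen, independently of the fields, so that $R_0$ times the total mass of the $w_{vv}$ is at most $\alpha$. At the start of round $R$ the following will hold.

- **(a)** Every block has $T_S\ge\Lambda R$.
- **(b)** Kernels between distinct vertices join contacts of a common corridor. The incidence graph of blocks and corridors is a tree.
- **(c)** Among the contacts of a block with a corridor there is a *reference* $x$, such that $|z_y-z_x|\le\Lambda R$ for all the other such contacts $y$, on the support of the shape.

Mass created in the preceding round is *new*, and all other mass is *old*. A round has three steps.

**Step 1: Merging.** A set of $j\ge2$ blocks on one corridor is *strong* if each of its cuts has $B$-weight at least $1/R$; compare [BK]. Maximal strong sets are disjoint, and we merge each into one block. No strong set then remains. By repeated cutting, any $j$ blocks on a corridor then have mutual weight at most $(j-1)/R$. In particular, at the start of round $R$ their old mutual weight is at most $2(j-1)/R$.

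A merge is *simple* if it joins two blocks, each with one contact on the corridor. We then apply Lemma 6.3(2) with $B=B(S_1,S_2)$, absorbing the part of the kernel on $[-R,R]$. If that part has moment $\mu$, we set
$$T_S=e^{2\mu+50/\Lambda}\,B(S_1,S_2)\,T_{S_1}T_{S_2}.\tag{7.1}$$

Every other merge is *multiple*. We then join the reference of the first block to each other reference by Lemma 6.3(2), with $B=1/R$ and no kernel. All contacts are now within $2\Lambda R$ of the first reference. We absorb the old mass on $[-R,R]$ between these blocks, whose crossing intensity is at most $20\Lambda(j-1)$. By Lemma 6.3(1), we may set
$$T_S=(e^{61\Lambda}/R)^{j-1}\prod_{i=1}^jT_{S_i}.\tag{7.2}$$

**Step 2: Absorption.** In each block, absorb all pending internal mass on $[-R,R]$. If this mass is $\mu$, its crossing intensity is at most $5\Lambda R\mu$, and we multiply $T_S$ by $e^{15\Lambda R\mu}$.

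**Step 3: Testing.** Visit the blocks in a fixed order, and at each visit let $\varphi(S)=4\Lambda R\,\ell(S)$. If $T_S\ge2\Lambda R$, do nothing. Otherwise $S$ *expires*, and there are two cases.

- If $\varphi(S)>\varepsilon$, we *prolong* $S$ by doubling $T_S$.
- If $\varphi(S)\le\varepsilon$, we multiply $T_S$ by $e^\varepsilon$ and *eliminate* $S$, as follows.

Let $G_S$ be the correlation matrix of $S$ with all its internal kernels, and let $\mu$ be the moment of the pending ones. By Lemmas 6.2 and 4.4(2), each entry of $G_S$ has integral at most $T_S$ and moment at most $4T_S^2(C+\mu)$, where in the latter bound $T_S$ may be taken before the multiplication. Add atoms at zero so that each entry has mass exactly $T_S$. Delete $S$, and add the kernels $w*G_S*w$ as pending. By Lemma 4.4(1), this can only increase the remaining correlations. The masses change by
$$B(x,y)\longmapsto B(x,y)+B(x,S)\,T_S\,B(S,y).\tag{7.3}$$

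These steps preserve (a), (b), and (c). Since $T_S\ell(S)\le\varphi(S)<1$ at an elimination, the load of a vertex never increases.

We call the factors in Steps 2 and 3 *charges*. A simple merge has the charge $e^{2\mu+50/\Lambda+2\varepsilon}$, and a multiple merge has none. Assign each charge to some vertex of the block concerned, and let $p_v\ge1$ be the product of the charges assigned to $v$.

### 7.2. Bounds on the Charges

An expiry is *fresh* if the block contains a vertex that has not been in an expired block before. Let $\Xi\le n$ be the sum of $\min(1,\varphi)$ over fresh expiries.

**Lemma 7.1.** *Every vertex is eventually eliminated. The sum of $\varphi$ over all visits is at most $C\Lambda(n+\alpha)$, and*
$$\sum_v\log p_v\le Cn/\Lambda+C'(\Xi+\alpha).$$

*Proof.* Let $\Phi\le\varepsilon n$ be the sum of $\varphi$ over eliminations. Consider an elimination at scale $R$. It creates mass at most $\varphi^2/R$. Suppose it deletes pending moment $\mu$ inside $S$, and $\mu'$ between $S$ and its complement. Then it creates moment at most $\varphi\mu'+\varphi^2(C+\mu)$. So it increases the total pending moment by at most $C\varphi^2$, and the total moment ever absorbed is at most $\alpha+C\Phi$.

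After the first round, the mass absorbed in Step 2 is either new or lies on $\{R/2<|u|\le R\}$. Using also the bound on old mutual weights, we get
$$\sum_RR\cdot(\text{mass absorbed in Step 2})\le C(\alpha+\Phi),\qquad \sum_RR\cdot(\text{mass absorbed in Step 1})\le4n+C\Phi.\tag{7.4}$$
An elimination lowers the total load by at most $\varphi/(2\Lambda R)$. After Step 2, $R$ times the total load is at most $2n+\alpha+C\Phi$. Finally, any nonincreasing quantity $\ell$, observed once in each round, satisfies
$$\sum_{R\le R_1}R\,\ell(R)\le2R_1\ell(R_1)+2\sum_{R\le R_1}R\cdot(\text{decrease of }\ell\text{ in round }R).\tag{7.5}$$
Applying this to the total load gives the bound on $\sum\varphi$. In particular, there are finitely many prolongations and the $T_S$ stay bounded, so the scheme terminates.

Let $\mathcal P$ be the family of blocks that are prolonged or have an expiry that is not fresh. At most $\Xi/\varepsilon$ of them are prolonged at a fresh expiry. Each other one is a disjoint union of at least two earlier members of $\mathcal P$. Hence $|\mathcal P|\le2\Xi/\varepsilon$, and $\Phi\le\Xi+\varepsilon|\mathcal P|\le3\Xi$.

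At most $C(n+\alpha)/\Lambda$ prolongations have $\varphi>\Lambda^2$. For the others, apply (7.5) to the load of each $S\in\mathcal P$, from its first visit to its last such prolongation. In this period the load decreases only through Step 2 and eliminations. So the sum of $\varphi$ over these prolongations is at most $2\Lambda^2|\mathcal P|+C\Lambda(\alpha+\Phi)$. Each has $\varphi>\varepsilon$, so there are at most $C'(\Xi+\alpha)$ of them. The remaining charges are bounded by (7.4), the bound on absorbed moments, and $\varepsilon\le1/\Lambda$. ∎

**Lemma 7.2.** *Suppose the $t_v$ are independent exponential variables of rate $\lambda$, and the kernels are fixed. Then $\mathbb E[e^{q\Xi}]\le\exp\big(Ce^q\Lambda\lambda(n+\alpha)/L\big)$ for all $q>0$.*

*Proof.* Reveal the fields of a block when it expires. Each $T_S$ is $\prod_{v\in S}h_v^{-1}$ times a revealed quantity, and each $\varphi(S)$ is revealed. All that is known about the other $t_v$ is that certain blocks did not expire. This confines them to an increasing set, on which (a) holds.

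Consider a visit to a block containing an unrevealed vertex $v$. It expires exactly when $T_S\in[\Lambda R,2\Lambda R)$. Adding $j\log2/L$ to $t_v$, for $j=0,1,\dots$, maps this event to disjoint subsets of the increasing set, and multiplies the density by $2^{-\lambda j/L}$. So its conditional probability is at most $1-2^{-\lambda/L}\le\lambda/L$. Hence $\exp\big(q\Xi-e^q(\lambda/L)\sum\varphi\big)$ is a supermartingale along the visits, and Lemma 7.1 concludes the proof. ∎

## 8. The Subtree Bound

An elimination of $S$ is *branching* if at least three corridors have exactly one contact with $S$, and every other corridor touching $S$ touches no other block. In this case, the half-edges from $S$ into the corridors with one contact are called *exits*, and we designate one vertex of $S$. Let $N_{\rm br}$ be the number of branching eliminations.

Let $k_v$ be the number of exits on the edge above $v$, minus $2$ if $v$ is designated. Define
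$$\hat g_v=\frac{J}{h_v}\,p_v\,\theta^{k_v},\qquad g_v=e^{\varepsilon(1+\alpha_v)}\hat g_v,\qquad W_u=\sum_{D'}\prod_{v\in D'}g_v,$$
where $D'$ ranges over the subtrees of $D_u$ containing $u$. Note that $\sum_vk_v\ge N_{\rm br}$.

**Proposition 8.1.** *Suppose $u$ is the root or $W_u\le\varepsilon^2$. Then for $b\in D_u$, the system restricted to $D_u$ satisfies*
$$J\chi(u,b)\le\theta^{-1}\sum_{D'\ni b}\ \prod_{v\in D'}\hat g_v .$$

*Proof.* Attach a new vertex $u^*$ to $u$ with coupling $J_1$, and a new vertex $b^*$ to $b$ with a small coupling $J_2$. If $u$ is the root, $J_1$ is small as well. Otherwise $J_1=J$, and $u^*$ takes the place of the parent of $u$.

On this tree perform the same merges and eliminations as in $D$, with the same matrices $G_S$. We check below that no block meets both $D_u$ and its complement. Let $B^u$ denote the resulting masses. The kernels on $D_u$ are at most those in the original scheme, so Lemma 4.4(1) applies at each elimination. At the end only $u^*$ and $b^*$ survive, and $B^u(u^*,b^*)$ is bilinear in $(J_1,J_2)$. Comparing the susceptibilities between $u^*$ and $b^*$ as both couplings tend to zero gives
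$$\chi(u,b)\le B^u(u^*,b^*)/(J_1J_2).\tag{8.1}$$

*Comparison with the original scheme.* For every surviving $y\in D_u$,
$$\sum_x\big(B(x,y)-B^u(x,y)\big)\le B^u(u^*,y).\tag{8.2}$$
Here $x$ ranges over the surviving vertices of $D$ outside the block of $y$, and $B^u(x,y)=0$ for $x\notin D_u$. Indeed, this holds initially. Merges, and eliminations outside $D_u$, do not increase the left side. By (7.3) and $\varphi<1$, eliminating $S\subset D_u$ increases it by at most $B^u(y,S)T_SB^u(S,u^*)$, which is the increase of the right side.

We will maintain the bound
$$\sum_{S\subset D_u}T_S\,B^u(u^*,S)\le\varepsilon.\tag{8.3}$$
By (8.2), (8.3), and (a), the weights $B$ and $B^u$ of a cut differ by at most $\varepsilon/R$. So no strong set has blocks both inside and outside $D_u$. Moreover, each cut of a strong set inside $D_u$ has $B^u$-weight at least $1-\varepsilon$ times its $B$-weight.

*Rescaling.* Let $\tilde B(x,y)$ be $B^u(x,y)$ times a factor $\theta$ for each exit among the first and last half-edges of the path from $x$ to $y$. Let $\tilde T_S$ be $T_S$ times the charges yet to be assigned to vertices of $S$, with a further factor $\theta^{-2}$ if $S$ contains a designated vertex. For a set $\mathcal S$ of blocks and new vertices, let $\kappa(\mathcal S)$ be the sum, over spanning trees of $\mathcal S$, of the product of the weights $\tilde B$.

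A half-edge used in a merge is not an exit, because the block then has two contacts on that corridor. By [OT], a $k$-edge-connected multigraph on $j$ vertices has at least $j(k/2)^{j-1}$ spanning trees; by scaling, this extends to weighted graphs. So a strong set $\mathcal S$ of $j$ blocks has $\kappa(\mathcal S)\ge(4R)^{1-j}$. From (7.1) and (7.2), the merged block satisfies
$$\tilde T_S\le\kappa(\mathcal S)\prod_i\tilde T_{S_i}\quad(\text{simple}),\qquad \tilde T_S\le C_1^{j-1}\kappa(\mathcal S)\prod_i\tilde T_{S_i}\quad(\text{multiple}).\tag{8.4}$$

An elimination increases $\tilde B(x,y)$ by at most $\tilde B(x,S)\tilde T_S\tilde B(S,y)$. We will also maintain
$$\sum_S\tilde T_S\tilde B(u^*,S)\le\varepsilon^2,\tag{8.5}$$
which implies (8.3). At a branching elimination, all couplings from $S$ to other blocks pass through exits. So at every elimination, for small $J_2$,
$$\tilde T_S\sum_{y\notin S}\tilde B(S,y)\le\theta^{-1}\varepsilon+2\varepsilon^2\le3\theta.\tag{8.6}$$

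*A decreasing quantity.* For each corridor with at least three contacts in $\mathcal S$, take the number of members of $\mathcal S$ touching it, minus one. Let $e(\mathcal S)$ be the sum of these numbers. For $Y=\{u^*\}$ or $Y=\{u^*,b^*\}$, define
$$\Psi_Y=\sum_{\mathcal S}C_1^{e(\mathcal S)}\,\kappa(\mathcal S)\prod_{S\in\mathcal S\setminus Y}\tilde T_S,$$
where $\mathcal S$ consists of $Y$ and any set of blocks. We claim that $\Psi_Y$ never increases.

For a merge of $\mathcal S_0\subset\mathcal S$, we have $\kappa(\mathcal S)\ge\kappa(\mathcal S_0)\,\kappa(\mathcal S/\mathcal S_0)$. A simple merge does not increase $e$, and a multiple merge decreases it by $j-1$. The claim then follows from (8.4).

For an elimination of $S\notin\mathcal S$, let $d$ be the number of corridors touching both $S$ and $\mathcal S$. Let $\beta_i$ be the weight $\tilde B$ between $S$ and $i\in\mathcal S$, and let $\pi=\sum_i\beta_i$. Let $P(x)$ be the spanning tree sum of $\mathcal S$ after adding the edges $x\beta_i\beta_j/\pi$. Then $P(0)=\kappa(\mathcal S)$, and the matrix-tree theorem gives $\pi P(1)=\kappa(\mathcal S\cup\{S\})$.

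By (b), $\mathcal S$ has at least $d$ components before the elimination. So $P$ has nonnegative coefficients and no terms of degree below $d-1$. The new value of $\kappa(\mathcal S)$ is at most $P(\pi\tilde T_S)$, and by (8.6),
$$P(\pi\tilde T_S)\le\kappa(\mathcal S)+(3\theta)^{(d-2)_+}\,\tilde T_S\,\kappa(\mathcal S\cup\{S\}).$$

The elimination unites the corridors at $S$. If $\kappa(\mathcal S)>0$, then $d\le1$ and $e(\mathcal S)$ is unchanged. In every case, the new value of $e(\mathcal S)$ exceeds the old value of $e(\mathcal S\cup\{S\})$ by at most $0$ if $d\le2$, and by at most $d-1\le2(d-2)$ if $d\ge3$. Since $3\theta C_1^2\le1$, the claim follows.

Initially $\Psi_{\{u^*\}}\le1+(J_1/J)W_u\le1+\varepsilon^2$. Keeping the terms with at most one block gives (8.5) after each operation, which closes the induction. Finally, $\Psi_{\{u^*,b^*\}}$ starts at $(J_1J_2/J)\sum_{D'\ni b}\prod_{v\in D'}\hat g_v$ and ends at $\tilde B(u^*,b^*)\ge\theta B^u(u^*,b^*)$. With (8.1), this proves the proposition. ∎

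## 9. Fractional Moment Estimates

Fix $\gamma<\gamma_1<\gamma_*$, and take $\Theta$ and $\lambda$ from Lemma 4.3. Choose $\eta>0$ with $e^{4\eta}\gamma\le\gamma_1$, then $A>0$ with $e^{\lambda\Theta-A/2}\le\eta$, and set $M=\lceil8A/\eta\rceil$. Take $\Lambda$ large in terms of $\eta$. Then take $\varepsilon$ as in Section 7, with $\theta\le e^{-A}$.

### 9.1. Reduction to a Subtree

For $u\in\mathbb T_N$, let $\chi^u$ be the susceptibility of the system on $u$ and its descendants, and set
$$a_u=\sum_x\big(J\chi^u(u,x)\big)^2 .$$
Given $b\in\mathbb T_N$, let $D(b)$ be the smallest subtree that contains $[0,b]$ and contains every child $u$ of its vertices with $a_u>1$. Write $D=D(b)$ and $n=|D|$. Let $\alpha_v$ be the sum of $a_u$ over the children of $v$ outside $D$.

Integrate out the subtrees of these children by Lemma 4.4(1). By Lemma 4.4(3), this produces kernels $w_{vv}$ with moments at most $\alpha_v$. We run the scheme on the resulting system.

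**Lemma 9.1.** *We have $W_v>\varepsilon^2$ for all $v\in D\setminus[0,b]$, and*
$$J\chi_N(0,b)\le\theta^{-1}\prod_{v\in D}g_v\prod_{v\in D\setminus[0,b]}\big(1+W_v^{-1}\big).\tag{9.1}$$

*Proof.* The Simon–Lieb inequality gives $a_v\le\sum_{x\in D_v}(1+\alpha_x)(J\chi^v(v,x))^2$. If $W_v\le\varepsilon^2$, then Proposition 8.1 yields
$$\sqrt{a_v}\le\theta^{-1}\sum_{D'}\prod_{u\in D'}\hat g_u\sum_{x\in D'}(1+\alpha_x)\le(\theta\varepsilon)^{-1}W_v\le\theta .$$
This is impossible for $v\in D\setminus[0,b]$. Next, $W_v=g_v\prod_u(1+W_u)$, where $u$ ranges over the children of $v$ in $D$. By induction,
$$W_v=\prod_{u\in D_v}g_u\prod_{u\in D_v\setminus\{v\}}\big(1+W_u^{-1}\big).\tag{9.2}$$
Applying this to the branches off $[0,b]$ in Proposition 8.1 at the root gives (9.1). ∎

### 9.2. Comparison with Decimation

View $D$ as a valued tree, and add $\Theta$ to $t_0$ and $t_b$. Decimate until all values exceed $\Theta$. Whenever decimation is blocked at a vertex, add $\Theta$ to one of its active original vertices and continue. We call this a *repair*, and let $r$ be the number of repairs. A repair does not alter earlier steps, so the final values make $D$ a $\Theta$-admissible tree.

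The *region* $\mathcal R$ of a repair is the set of original vertices represented by the blocked vertex and its current edges. It is connected and contains no vertex raised earlier. Each original vertex lies in at most two regions, one for each end of the edge containing it. A repair is *regular* if the following hold.

1. $|\mathcal R|\le M$.
2. Every nonzero combination of $(t_v)_{v\in\mathcal R}$ with coefficients in $\{0,\pm1\}$ is at distance at least $L^{-1/2}$ from $\mathbb Z$.
3. $\sum_{v\in\mathcal R}(\log p_v+\alpha_v)\le\sqrt L/10$.

**Lemma 9.2.** *For large $K$, there are at most $N_{\rm br}$ regular repairs.*

*Proof.* Consider a regular repair, and put $P=\prod_{v\in\mathcal R}p_v\le e^{\sqrt L/10}$. We claim that the scheme performs the same steps in $\mathcal R$ as decimation does, and that after each of them the following hold.

- The blocks meeting $\mathcal R$ are the sets of active vertices of the current vertices there.
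- A vertex of value $t$ has $J^{-t}\le T_S\le PJ^{-t}$.
- An edge of value $y$ between two such vertices has $J^y\le B(S,S')\le PJ^y$.
- The total coupling through an edge of value $y$ that leaves $\mathcal R$ is at most $PJ^y$.

Indeed, the second condition of regularity makes the numbers $J^{-t}$ and $J^{-y}$ of distinct objects differ by factors of at least $e^{\sqrt L}\gg\Lambda P^2$. The only exception is a tie between original edges inside $\mathcal R$, and these merge in the same round. So the object of smallest value is merged or eliminated before any other can be. Every merge is simple, and (7.1) and (7.3) reproduce the decimation rules up to charges. Operations outside $\mathcal R$ can only decrease the outgoing couplings. This proves the claim. For the same reason, the block of the blocked vertex is eliminated next.

If the blocked vertex has degree at least three, this elimination is branching, and distinct repairs give distinct blocks. If it has degree one, then $\mathcal R=D_v$ for some $v\notin[0,b]$, and $\sum_{u\in\mathcal R}(t_u-1)\le-L^{-1/2}$. By (9.2), $W_v\le C'e^{-\sqrt L/2}$, which contradicts Lemma 9.1. ∎

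Let $Y_1$ count the repairs that satisfy the first condition of regularity but not the second. By Lemmas 9.2 and 7.1,
$$r\le N_{\rm br}+2n/M+Y_1+C'(n+\alpha)/\sqrt L .$$
Let $Y_2$ count the $v\in D\setminus[0,b]$ with $W_v\le1/\varepsilon$, and put $Y=\Xi+\alpha+Y_1+Y_2$. Insert this bound and Lemma 7.1 into (9.1), using $\theta\le e^{-A}$. For large $\Lambda$ and $K$, we obtain
$$J\chi_N(0,b)\le C'\exp\big(\eta n-Ar+C'Y\big)\prod_{v\in D}\frac J{h_v}.\tag{9.3}$$

### 9.3. Proof of Proposition 3.3

We prove by induction on $N$ that
$$K\,\mathbb E\big[\min(1,a_0)\big]\le\zeta,\tag{9.4}$$
where $\zeta\in(0,1)$ is a small constant chosen below. The induction hypothesis gives this bound for every $a_u$ with $u\ne0$.

Fix $b$ and a possible value $D$ of $D(b)$. Tilt the fields on $D$ by $\prod_{v\in D}(J/h_v)^s$, and write $\tilde{\mathbb E}$ for the tilted expectation. The $t_v$ on $D$ become independent exponential variables of rate $\lambda$, and the other fields are unchanged. Let $\mathscr D$ be the event $\{D(b)=D\}$. On it, each term of $\alpha$ is at most $1$.

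*The error terms.* We claim that, for fixed $q$, small $\zeta$, and large $K$,
$$\tilde{\mathbb E}\big[e^{qY};\mathscr D\big]\le2^n.\tag{9.5}$$
Condition on the fields outside $D$, which fixes $\alpha$ and the kernels.

If $Y_1\ge k$, then at least $k/(M+1)$ disjoint connected sets violate the second condition of regularity. There are at most $C^n$ choices of such sets and coefficients. So this event has probability at most $C^n(C'/\sqrt L)^{k/(M+1)}$.

For $v\notin[0,b]$, let $j_v$ be the integer part of $\log W_v-L\sum_{u\in D_v}(t_u-1)$. By Lemmas 7.1 and 9.1, the differences between $j_v$ and the sum of $j_u$ over the children of $v$ have absolute values totalling at most $C'(n+\alpha)$. So there are at most $e^{C'(n+\alpha)}$ possible vectors $(j_v)$. Given this vector and the values below $v$, the condition $W_v\in[\varepsilon^2,1/\varepsilon]$ confines $t_v$ to an interval of length $C'/L$. Hence $\{Y_2\ge k\}\cap\mathscr D$ has probability at most $e^{C'(n+\alpha)}(C'/L)^k$.

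These two bounds, Lemma 7.2, and Hölder's inequality show that the conditional expectation in (9.5) is at most $e^{q\alpha+(n+\alpha)/10}$ for large $K$. Now $\alpha$ is a sum of at most $Kn$ independent terms, which we may truncate at $1$. By the induction hypothesis, averaging $e^{(q+1)\alpha}$ gives at most $\exp(e^{q+1}\zeta n)$. This proves (9.5).

*The main term.* Sum over the set of repaired vertices, and change variables to the repaired values. This gives
$$\Big(\frac{e^\lambda}\lambda\Big)^n\tilde{\mathbb E}\big[e^{-Ar/2}\big]\le e^{2\lambda\Theta}\big(1+e^{\lambda\Theta-A/2}\big)^n\int_{\Theta\text{-admissible}}e^{-\lambda(\sum_vt_v-n)}\,dt.\tag{9.6}$$

Raise (9.3) to the power $s\in[1/2,1]$, and use $e^{C'Y}\le e^{\eta n}+e^{-q'\eta n}e^{(q'+1)C'Y}$. The sum over subtrees $D$ of size $n$ is at most $K^{n-1}/(n-1)!$ times the sum over labelled trees rooted at $1$, and there are at most $n$ choices of $b$ in $D$. By (1.2), (9.5), (9.6), and Lemma 4.3,
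$$\sum_b\mathbb E\big[(J\chi_N(0,b))^s;\,|D(b)|=n\big]\le\frac{C'n}K\Big(\Big(\frac{e^{3\eta}\gamma}{\gamma_1}\Big)^n+\big(C'e^{-q'\eta}\big)^n\Big)\le\frac{C'n}K\,e^{-\eta n}.\tag{9.7}$$
Here we chose $q'$ large, and then $\zeta$ small enough for (9.5).

*Closing the induction.* We have $\min(1,a_0)\le\sum_b\min\big(1,(J\chi_N(0,b))^2\big)$. By (9.7), for a large constant $n_1$, the terms with $|D(b)|>n_1$ contribute at most $\zeta/(2K)$ to the expectation.

For $n\le n_1$, (9.3) gives $J\chi_N(0,b)\le e^{C'(n+\alpha)}\prod_{v\in D}J/h_v$. The variable $\alpha$ is independent of the fields on $D$ and has bounded exponential moments, as above. Since $\sum_{v\in D}\log(1/h_v)$ has a Gamma law,
$$\mathbb E\Big[\min\Big(1,\prod_{v\in D}(J/h_v)^2\Big)\Big]=O\big(J^nL^{n-1}\big).$$
There are $O(K^{n-1})$ pairs $(D,b)$, so these terms contribute $O(1/(KL))$. This proves (9.4) for all $K$ above a threshold that does not depend on $N$.

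Thus (9.7) holds for every $N$. If $|b|=N$, then $|D(b)|>N$. Summing (9.7) over $n>N$ proves the proposition. ∎
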